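\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\setlist[enumerate]{leftmargin=*,label=(\roman*),ref=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\pc}{p_{\mathrm c}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Subcritical bootstrap percolation via lattice animals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof that the critical probability of a subcritical bootstrap percolation model is positive, whatever the dimension. Adding infected sites one at a time, we show by induction that each of them lies in a finite connected set, a fixed proportion of which was infected from the start. The theorem then follows by counting lattice animals, with no need for renormalisation or Toom contours. The same induction leads to better numerical bounds for directed triangular bootstrap percolation and for Toom's North-East-Center rule.
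\end{abstract}
\noindent\textbf{MSC2020:} Primary 60K35; Secondary 60C05, 82C20
\\
\textbf{Keywords:} bootstrap percolation, critical probability, lattice animal, Peierls argument, Toom rule

\section{Introduction}
Bootstrap percolation, which goes back to Chalupa, Leath and Reich \cite{CLR}, describes an infection that starts from a random set of sites and spreads by a deterministic local rule. Bollob\'as, Smith and Uzzell \cite{BSU} proposed to classify all such rules according to their action on half-spaces. One half of the resulting picture is that, for the rules called subcritical, a sufficiently sparse infection does not invade the whole lattice.

Two proofs of this fact in arbitrary dimension are available. Balister, Bollob\'as, Morris and Smith \cite{BBMS} enclose the infection in a hierarchy of perturbed polytopes. Hartarsky and Szab\'o \cite{HS} gave a shorter argument, which starts from the contours used to study noisy cellular automata and takes their construction from Swart, Szab\'o and Toninelli \cite{SST}. The aim of this note is to show that both constructions can be replaced by an elementary induction.

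\subsection{Bootstrap percolation}
Let $d\ge2$ and write $o$ for the origin of $\bbZ^d$. An \emph{update family} $\cU$ is a finite collection of finite subsets of $\bbZ^d\setminus\{o\}$, called \emph{rules}. Given a set $X=X_0\subset\bbZ^d$ of initially \emph{infected} sites, we put
\[
X_{t+1}:=X_t\cup\left\{x\in\bbZ^d\colon x+U\subset X_t\text{ for some }U\in\cU\right\},\qquad [X]:=\bigcup_{t\ge0}X_t.
\]
Under $\bbP_p$ the sites belong to $X$ independently with probability $p$. The \emph{critical probability} is
\[
\pc(\cU):=\inf\left\{p\in[0,1]\colon\bbP_p\left([X]=\bbZ^d\right)=1\right\}.
\]
For $u$ in the unit sphere $S^{d-1}$ let $\bbH_u:=\{x\in\bbZ^d\colon\langle x,u\rangle<0\}$. The direction $u$ is \emph{stable} if $[\bbH_u]=\bbH_u$, and \emph{strongly stable} if all directions in a neighbourhood of $u$ are stable. The family $\cU$ is \emph{subcritical} if there is a strongly stable direction in each hemisphere. Since strongly stable directions form an open set, it does not matter whether hemispheres are open or closed.

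\begin{thm}
\label{th:main}
Every subcritical update family $\cU$ satisfies $\pc(\cU)>0$.
\end{thm}

Particular models were treated by Schonmann \cite{Sch}. The planar case is due to Balister, Bollob\'as, Przykucki and Smith \cite{BBPS}, who conjectured the general statement, later proved in \cite{BBMS,HS}. For the converse we refer to \cite{BBMSupper}. Our proof is given in full in Sections~\ref{sec:prelim}--\ref{sec:Peierls}. The only outside result it uses is the separation theorem for convex sets in $\bbR^d$.

The usual quantitative test of a proof of Theorem~\ref{th:main} is \emph{directed triangular bootstrap percolation} (DTBP) \cite{BBPS}. Its rules are the two-element subsets of $\{(1,0),(0,1),(-1,-1)\}$. The lower bound $10^{-101}$ on its critical probability from \cite{BBPS} was raised to $2.8\cdot10^{-6}$ in \cite{HS}, while simulations suggest a value close to $0.118$ \cite{BBPS}. Combining our induction with a finer count, we obtain the following.

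\begin{thm}
\label{th:DTBP}
We have $\pc(\cU^{\mathrm{DTBP}})>1/3720>2.6\cdot10^{-4}$.
\end{thm}

\subsection{Perturbed cellular automata}
Toom \cite{Toom} proved that a monotone cellular automaton which erases every finite island of zeros is stable under small noise. Hartarsky \cite{Har} showed that this amounts to Theorem~\ref{th:main} for families whose rules all lie in one open half-space. The standard example is the \emph{North-East-Center} (NEC) rule on $\{0,1\}^{\bbZ^2}$. Starting from $\eta_0\equiv1$, one sets $\eta_{t+1}(i)=0$ with probability $p$, independently at each space-time point. Otherwise $\eta_{t+1}(i)$ is the majority value among $\eta_t(i)$, $\eta_t(i+(1,0))$ and $\eta_t(i+(0,1))$. Let $\pc^{\mathrm{NEC}}$ be the supremum of those $p$ for which the probability that $\eta_t(o)=1$ stays bounded away from $0$ as $t\to\infty$. The bound $\pc^{\mathrm{NEC}}>2.8\cdot10^{-6}$ of \cite{HS} was improved to $\pc^{\mathrm{NEC}}\ge1/12000$ in \cite{SST2}, which is the best one known to us.

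\begin{thm}
\label{th:NEC}
We have $\pc^{\mathrm{NEC}}>1/3720$.
\end{thm}

Theorems~\ref{th:DTBP} and~\ref{th:NEC} are proved in the appendix, on which Theorem~\ref{th:main} does not depend.

Let us say what we owe to earlier work. The idea of measuring a tuple of sites by linear forms with zero sum is Toom's \cite{Toom}, and it was brought to general subcritical families in \cite{HS}. Proposition~\ref{prop:animal} below is a bootstrap percolation counterpart of the explanation tree lemma of Berman and Simon \cite{BS} and G\'acs \cite{Gacs}, and Eq.~\eqref{eq:merge} corresponds to the simplest case of the spanning lemma in \cite{Gacs}. G\'acs builds the tree backwards in time: he repeatedly breaks a cluster into many earlier ones and distributes marked sites among them along an auxiliary tree. Our contribution is to go forwards, merging clusters as in the rectangles process of Aizenman and Lebowitz \cite{AL}, with an induction hypothesis that covers all choices of marked sites at once. It then suffices to add one site or to join two sets, and each case takes a few lines. No time coordinate or auxiliary graph has to be kept track of.

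\section{Preliminaries}
\label{sec:prelim}
From now on $\cU$ is a subcritical update family, which we may assume to be non-empty, and $A:=\bigcup_{U\in\cU}U$. Subcriticality enters only through the next lemma, a reformulation of \cite[Lemma~2.1]{HS}, which we prove by the same separation argument.

\begin{lem}[Linear forms]
\label{lem:forms}
There are a finite non-empty set $\Sigma$ and linear forms $(L_s)_{s\in\Sigma}$ on $\bbR^d$ such that $\sum_{s\in\Sigma}L_s=0$ and, for each $s\in\Sigma$, every rule contains a site $a$ with $L_s(a)\ge1$.
\end{lem}
\begin{proof}
Let $V$ be the set of stable directions orthogonal to no element of $A$. If $u\in V$, then no rule is contained in $\bbH_u$, as otherwise $o\in[\bbH_u]\setminus\bbH_u$. Hence every rule contains a site $a$ with $\langle a,u\rangle>0$.

Each open hemisphere contains a non-empty open set of stable directions. Finitely many hyperplanes cannot cover such a set, so $V$ meets each open hemisphere. By the separation theorem, $o$ lies in the convex hull of $V$. Thus $\sum_{s\in\Sigma}\lambda_su_s=o$ for finitely many $u_s\in V$ and $\lambda_s>0$. It remains to take $L_s:=K\lambda_s\langle\cdot,u_s\rangle$ with $K$ large.
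\end{proof}

We fix such forms and define the \emph{extent} of a tuple of sites $y=(y_s)_{s\in\Sigma}$ by
\[
\ell(y):=\sum_{s\in\Sigma}L_s(y_s).
\]
Note that $\ell(y)=0$ if all the $y_s$ coincide.

Call two distinct sites \emph{adjacent} if some translate of $A\cup\{o\}$ contains both of them. This makes $\bbZ^d$ a translation invariant graph of finite degree $\Delta$, in which $\{x\}\cup(x+U)$ is a clique for all $x\in\bbZ^d$ and $U\in\cU$. Connectedness always refers to this graph, and two sets are adjacent if a site of one is adjacent to a site of the other. Finally, we set
\[
R:=\max\Big\{\sum_{s\in I}L_s(b)\colon I\subset\Sigma,\ b\text{ adjacent to }o\Big\}\ge0.
\]

\section{Merging clusters}
\label{sec:merge}
In this section $X\subset\bbZ^d$ is arbitrary. We first observe that three operations suffice to reach any infected site.

\begin{lem}[Induction principle]
\label{lem:induction}
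Let $\cG$ be a family of finite subsets of $\bbZ^d$ with the following properties.
\begin{enumerate}
\item\label{seed} If $x\in X$, then $\{x\}\in\cG$.
\item\label{grow} If $C\in\cG$, $x\notin C\cup X$ and $x+U\subset C$ for some $U\in\cU$, then $C\cup\{x\}\in\cG$.
\item\label{merge} If $C,C'\in\cG$ are disjoint and adjacent, then $C\cup C'\in\cG$.
\end{enumerate}
Then every site of $[X]$ belongs to a member of $\cG$.
\end{lem}
\begin{proof}
Every site of $[X]$ appears in a finite sequence of distinct sites $x_1,\dots,x_n$ such that, for each $k$, either $x_k\in X$ or $x_k+U\subset\{x_1,\dots,x_{k-1}\}$ for some $U\in\cU$. We show by induction on $k\ge0$ that $\{x_1,\dots,x_k\}$ can be partitioned into members of $\cG$.

Take such a partition of $\{x_1,\dots,x_{k-1}\}$ with as few parts as possible. By \ref{merge}, no two parts are adjacent. If $x_k\in X$, we add the part $\{x_k\}$, using \ref{seed}. Otherwise the clique $x_k+U$ lies in a single part, to which we add $x_k$, using \ref{grow}.
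\end{proof}

The next statement is the heart of the matter. The idea is that a site added by \ref{grow} is paid for by a unit gain in extent. A merger loses at most $R$ in extent, and this is charged to an initial infection.

\begin{prop}[Presence of a dense animal]
\label{prop:animal}
If $o\in[X]$, then there is a finite connected set $T\ni o$ with $|T|\le(R+1)|T\cap X|$.
\end{prop}
\begin{proof}
For finite $T\subset\bbZ^d$ put
\[
w(T):=R\,(|T\cap X|-1)-|T\setminus X|.
\]
Say that $T$ \emph{explains} a tuple $y$ if $T$ is connected, contains every $y_s$, and $w(T)\ge\ell(y)$. Let $\cG$ be the family of finite sets $C$ such that every $y\in C^\Sigma$ is explained by a subset of $C$. We check the hypotheses of Lemma~\ref{lem:induction}.

\ref{seed} For $x\in X$ we have $w(\{x\})=0=\ell(x,\dots,x)$.

\ref{grow} Let $y\in(C\cup\{x\})^\Sigma$. As $C\in\cG$, we may assume that some entry of $y$ equals $x$. Define $v\in C^\Sigma$ by replacing each entry $y_s=x$ with $x+a_s$, where $a_s\in U$ and $L_s(a_s)\ge1$. Then $\ell(v)\ge\ell(y)+1$. Let $T\subset C$ explain $v$. The set $T\cup\{x\}$ is connected, contains every $y_s$, and
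\[
w(T\cup\{x\})=w(T)-1\ge\ell(v)-1\ge\ell(y).
\]

\ref{merge} Choose adjacent sites $z\in C$ and $z'\in C'$. Let $y\in(C\cup C')^\Sigma$ and $I:=\{s\colon y_s\in C\}$. As $C,C'\in\cG$, we may assume that $I\neq\Sigma$ and $I\neq\varnothing$. Define $v\in C^\Sigma$ and $v'\in(C')^\Sigma$ by
\[
(v_s,v'_s):=\begin{cases}(y_s,z')&\text{if }s\in I,\\(z,y_s)&\text{if }s\notin I.\end{cases}
\]
Since the forms sum to zero,
\begin{equation}
\label{eq:merge}
\ell(v)+\ell(v')-\ell(y)=\sum_{s\notin I}L_s(z)+\sum_{s\in I}L_s(z')=-\sum_{s\in I}L_s(z-z')\ge-R.
\end{equation}
Let $T\subset C$ and $T'\subset C'$ explain $v$ and $v'$ respectively. Then $z\in T$ and $z'\in T'$, so $T\cup T'$ is connected, and it contains every $y_s$. As $T$ and $T'$ are disjoint,
\[
w(T\cup T')=w(T)+w(T')+R\ge\ell(v)+\ell(v')+R\ge\ell(y).
\]

By Lemma~\ref{lem:induction}, $o$ belongs to a member of $\cG$, so some finite set $T$ explains $(o,\dots,o)$. Then $w(T)\ge0$, which gives $|T\setminus X|\le R\,|T\cap X|$.
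\end{proof}

\section{Peierls bound}
\label{sec:Peierls}
\begin{proof}[Proof of Theorem~\ref{th:main}]
A connected set of $n$ sites containing $o$ is the range of a walk of $2(n-1)$ steps from $o$, obtained by going around a spanning tree. Hence there are at most $\Delta^{2n}$ such sets. By a union bound over its subsets, a given one contains at least $n/(R+1)$ sites of $X$ with probability at most $2^np^{n/(R+1)}$. Proposition~\ref{prop:animal} therefore yields
\[
\bbP_p(o\in[X])\le\sum_{n\ge1}\left(2\Delta^2p^{1/(R+1)}\right)^n.
\]
The right-hand side is less than $1$ for all $p<(4\Delta^2)^{-R-1}$, so $\pc(\cU)\ge(4\Delta^2)^{-R-1}>0$.
\end{proof}

\begin{rem}
The proof also shows that $\bbP_p(o\in[X])\to0$ as $p\to0$. It applies to any random set $X$ such that each finite set $S$ is contained in $X$ with probability at most $p^{|S|}$.
\end{rem}

\appendix
\section{Explicit bounds}
To obtain good constants one should record more than the set $T$. We do this with a variant of the shattered contours of \cite{HS}, whose presence we derive from Lemma~\ref{lem:induction}. The shards, the forks and the order of exploration below follow \cite{HS}, and exponential weights were used for Toom contours in \cite{SST2}. Throughout, $\cU$ is any non-empty update family equipped with forms as in Lemma~\ref{lem:forms}.

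Let $A_s:=\{a\in A\colon L_s(a)\ge1\}$. A \emph{shard} starting at a tuple $y$ is a family $(\pi_s)_{s\in\Sigma}$, where $\pi_s$ is a finite path from $y_s$, possibly of length zero, with increments in $A_s$. We call $\pi_s$ its \emph{$s$-path}, and the last sites of its paths its \emph{endpoints}. A \emph{fork} is a tuple whose entries take exactly two values, these being adjacent sites.

\begin{defi}[Contour]
A \emph{contour} on a finite non-empty set $S\subset\bbZ^d$ consists of one shard, called the \emph{root}, and $|S|-1$ further shards starting at forks, such that
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{bij} for each $s\in\Sigma$, the $s$-paths of these $|S|$ shards end at the $|S|$ distinct sites of $S$;
\item\label{conn} whenever $S$ is split into two non-empty parts, some non-root shard has endpoints in both.
\end{enumerate}
\end{defi}

\begin{lem}[Presence of a contour]
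\label{lem:contour}
If $o\in[X]$, then there is a contour on a subset of $X$ whose root starts at $(o,\dots,o)$.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:induction} to the family of finite sets $C$ such that each $y\in C^\Sigma$ is the start of the root of a contour on a subset of $C\cap X$. We keep the notation and reductions of the proof of Proposition~\ref{prop:animal}. For \ref{seed}, take $S=\{x\}$ and paths of length zero. For \ref{grow}, take a contour for $v$, and prepend $x$ to the $s$-path of its root whenever $y_s=x$.

For \ref{merge}, take contours for $v$ and $v'$, on disjoint sets $S\subset C\cap X$ and $S'\subset C'\cap X$. Exchange the $s$-paths of their two roots for all $s\notin I$. One of the resulting shards starts at $y$ and becomes the new root. The other starts at a fork with values $z,z'$ and has endpoints in both $S$ and $S'$. Together with the old non-root shards, they form a contour on $S\cup S'$.
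\end{proof}

Since $\ell$ is translation invariant, for $\theta>\max_s|A_s|$ we may define
\[
\beta:=\sum_y\theta^{-\ell(y)},\qquad\gamma:=\prod_{s\in\Sigma}\left(1-|A_s|/\theta\right)^{-1},
\]
where the sum is over forks $y$ up to translation.

\begin{prop}[Weighted bound]
\label{prop:weighted}
If $p\gamma(\beta+1)<1$, then $\bbP_p(o\in[X])<1$.
\end{prop}
\begin{proof}
Give a shard starting at $y$ with $k$ steps in total the weight $\theta^{-k-\ell(y)}$. The shards starting at $(o,\dots,o)$ have total weight $\gamma$. Those starting at forks, taken up to translation, have total weight $\beta\gamma$.

Consider a contour on $m+1$ sites whose root starts at $(o,\dots,o)$. For each of its shards, $k+\ell(y)$ is at most the extent of the tuple of its endpoints, since each step of an $s$-path increases $L_s$ by at least $1$. By \ref{bij}, these extents add up to $\sum_{x\in S}\sum_sL_s(x)=0$. So the product of the weights of the shards is at least $1$.

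We now list the shards, beginning with the root. Suppose that not all of them are listed yet, and let $S_0$ be the set of endpoints of the listed ones. There is a pair $(x,s)\in S_0\times\Sigma$ such that no listed $s$-path ends at $x$. Indeed, otherwise \ref{bij} would force all endpoints of unlisted shards to lie in $S\setminus S_0$, contradicting \ref{conn}. Take the first such pair in a fixed order of $\bbZ^d\times\Sigma$, and list next the shard whose $s$-path ends at $x$. This shard is determined by its translation class and the shards listed before it.

Thus the contour is determined by its root and a sequence of $m$ translation classes, whose weights have product at least $1$. Consequently, there are at most $\gamma(\beta\gamma)^m$ such contours, and Lemma~\ref{lem:contour} gives
\[
\bbP_p(o\in[X])\le\sum_{m\ge0}p^{m+1}\gamma(\beta\gamma)^m=\frac{p\gamma}{1-p\beta\gamma}<1.\qedhere
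\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:DTBP}]
As in \cite{HS}, take the forms $i_1+i_2$, $-2i_1+i_2$ and $i_1-2i_2$ of $(i_1,i_2)\in\bbR^2$. They sum to zero, and each takes the values $1,1,-2$ on $A$ in some order. So they satisfy the conclusion of Lemma~\ref{lem:forms}, with $|A_s|=2$. On the twelve neighbours of $o$, each form takes the values $0,1,-1,3,-3$ twice and the values $2,-2$ once. Up to translation, a fork has one entry $y_s=b$ adjacent to $o$ and two entries equal to $o$, so its extent is $L_s(b)$. For $\theta=4$ we get $\gamma=8$ and
\[
\beta=3\left(2+2\left(4+4^{-1}\right)+\left(4^2+4^{-2}\right)+2\left(4^3+4^{-3}\right)\right)<464.
\]
Hence $\gamma(\beta+1)<3720$, and Proposition~\ref{prop:weighted} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:NEC}]
Following \cite{Har}, we view space-time as $\bbZ^3$ and let $\cU$ consist of the two-element subsets of $A=\{(0,0,-1),(1,0,-1),(0,1,-1)\}$. Sample $X$ from $\bbP_p$ and let the noise act at the points $(i,t)\in X$ with $t\ge1$. By induction on $t$, if $\eta_t(i)=0$, then $(i,t)\in[X]$. So, for all $t$, the probability that $\eta_t(o)=0$ is at most $\bbP_p(o\in[X])$.

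The forms $-3i_1-t$, $-3i_2-t$ and $3i_1+3i_2+2t$ sum to zero, and each takes the values $1,1,-2$ on $A$ in some order. Therefore $\beta$ and $\gamma$ are the same as for DTBP, and Proposition~\ref{prop:weighted} concludes the proof.
\end{proof}

\end{document}
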